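\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textnormal{(\roman*)},itemsep=2pt}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Solitary waves in equations of Whitham type\\ with merely continuous nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
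\maketitle

\begin{abstract}
We construct solitary and periodic travelling waves of small height for
\[
u_t+(Lu+n(u))_x=0,
\]
where $L$ is convolution with an integrable kernel whose symbol has a strict maximum at the origin, and the nonlinearity $n$ is only continuous. If $n$ is asymptotic to a focusing power of order $1+q$, then there is a wave at every slightly supercritical speed, for every $q>0$, and we determine the orders of its height and mass. This removes both the Lipschitz condition and the upper bound on $q$ from an existence theorem of Hildrum. We also dispense with the power law. For bell-shaped kernels, including Whitham's, the one-dimensional Berestycki--Lions condition suffices. It cannot be weakened within this class, and it is insufficient for general kernels. The main tool is an exact monotone replacement of the nonlinearity, selected by a Baire category argument.
\end{abstract}

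\section{Introduction}

\subsection{Background}

Unidirectional water-wave models often take the form
\begin{equation}\label{eq:evol}
u_t+(Lu+n(u))_x=0,
\end{equation}
with a Fourier multiplier $L$ of symbol $m$ and a local nonlinearity $n$. Profiles travelling with speed $\nu$ are obtained from
\begin{equation}\label{eq:tw}
Lu-\nu u+n(u)=0.
\end{equation}
The leading example is Whitham's equation \cite{Whi}, in which $m(\xi)=\sqrt{\tanh\xi/\xi}$ and $n(u)=u^2$. Here $L$ is smoothing, so the nonlinearity belongs to the principal part of \eqref{eq:tw}.

Ehrnstr\"om, Groves and Wahl\'en \cite{EGW} found small solitary waves by constrained minimisation. They treated smooth symbols of negative order with $m(0)-m(\xi)\eqsim\xi^{2\ell}$ near the origin, and $C^2$ nonlinearities of order $1+q$ with $1\le q<4\ell$. Hildrum \cite{Hil} extended this to integrable kernels and to locally Lipschitz $n$ with $n'(u)=O(|u|^q)$ and $0<q<4\ell$. For $q\ge4\ell$ he excluded supercritical solitary waves that are small in $H^s\cap L^\infty$. Stefanov and Wright \cite{SW} obtained a wave at every slightly supercritical speed when $\ell=q=1$ and $n\in C^{2,1}$, without requiring an integrable kernel; see also \cite{ST}. For Whitham's equation itself, large solitary waves are now known \cite{TWW,ENW,AES}.

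Bell-shaped solutions for positive kernels have been constructed variationally by Herrmann and Matthies \cite{HM}. Equation \eqref{eq:tw} also occurs in the theory of phase transitions, where Chmaj and Ren \cite{CR} found homoclinic solutions for bistable nonlinearities, and where steady states are known to jump if $\nu u-n(u)$ is not monotone \cite{BFRW,BCFF}. For dispersion of positive order, Maehlen \cite{Mae} observed that continuity of $n$ is sometimes enough. In that setting the energy space embeds compactly in $L^2_{\mathrm{loc}}$. For Whitham-type equations the energy space is $L^2$ itself, and the arguments of \cite{EGW,Hil,SW} recover compactness by differentiating $n$.

\subsection{Assumptions and main results}

We show that no derivative, modulus of continuity or growth restriction is needed. After rescaling time we may take $m(0)=1$. The first two assumptions below are in force throughout.

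\begin{enumerate}[label=$\mathrm A_{\arabic*}$:,ref=$\mathrm A_{\arabic*}$]
\item\label{A1} \emph{Dispersion.} $Lu=K*u$, where $K\in L^1(\R)$ is real and even. The symbol $m(\xi)=\int Ke^{-ix\xi}\dd x$ satisfies $m(\xi)<m(0)=1$ for $\xi\ne0$, and $1-m(\xi)\eqsim|\xi|^{2\ell}$ near $0$ for a real number $\ell>\frac12$.
\item\label{A2} \emph{Nonlinearity.} $n\colon\R\to\R$ is continuous, and $n(u)=o(u)$ as $u\to0$. We put $N(u)=\int_0^un$.
\item\label{A3} \emph{Power law (assumed only where stated).} For some $q>0$,
\[
n(u)=n_q(u)+o(|u|^{1+q})\quad\text{as }u\to0,
\]
where $n_q(u)=\gamma_\pm u|u|^q$ for $\pm u\ge0$, and $\max\{\gamma_+,\gamma_-\}>0$.
\end{enumerate}

Here $A\lesssim B$ means $A\le CB$, and $A\eqsim B$ means that both $A\lesssim B$ and $B\lesssim A$. Let $\T_P=\R/P\Z$ for $1\le P<\infty$, and $\T_\infty=\R$. A \emph{wave of period $P$} is a nonconstant $u\in L^2\cap L^\infty(\T_P)$ that satisfies \eqref{eq:tw} almost everywhere. It is \emph{solitary} if $P=\infty$. All solitary waves constructed below tend to zero at infinity.

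\begin{theorem}[Prescribed speed]\label{thm:speed}
Assume \ref{A3}, with any $q>0$. There are $\omega_0,C>0$ such that, for every $\omega\in(0,\omega_0)$ and every $P\in[C\omega^{-1/(2\ell)},\infty]$, there is a wave of period $P$ and speed $\nu=1+\omega$ with
\[
\|u\|_\infty^q\eqsim\omega\qquad\text{and}\qquad\|u\|_2^2\eqsim\omega^{\frac2q-\frac1{2\ell}},
\]
uniformly in $\omega$ and $P$.
\end{theorem}

Thus waves of small height persist for $q\ge4\ell$. Their mass is then not small, in agreement with the nonexistence result in \cite{Hil}. For $q<4\ell$ the mass can be prescribed instead of the speed.

\begin{theorem}[Prescribed mass]\label{thm:mass}
Assume \ref{A3} with $q<4\ell$, and let $\alpha=2\ell/(4\ell-q)$. Suppose that $m\ge0$, or that $u-n(u)$ is nondecreasing near $0$. There is $C>0$ such that, for every sufficiently small $\mu>0$ and every $P\in[C\mu^{-q/(4\ell-q)},\infty]$, there is a wave of period $P$ with $\|u\|_2^2=2\mu$ and, uniformly in $\mu$ and $P$,
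\[
\nu-1\eqsim\mu^{q\alpha}\eqsim\|u\|_\infty^q.
\]
\end{theorem}

The first alternative covers Whitham's symbol with no regularity of $n$ beyond continuity. The second holds for all nonlinearities in the existence theorems of \cite{Hil}. Those theorems therefore follow, with an explicit threshold for the period, from Theorem~\ref{thm:mass} and the Sobolev estimates in Proposition~\ref{prop:reg}.

The next two results require no power law.

\begin{theorem}[Superquadratic potentials]\label{thm:super}
Suppose that $un(u)>2N(u)$ for all small $u\ne0$. For every $\delta>0$ there is $\omega_0>0$ such that every $\nu\in(1,1+\omega_0)$ is the speed of a solitary wave with $\|u\|_\infty\le\delta$.
\end{theorem}

Examples are $n(u)=u/\log(1/|u|)$ and $n(u)=ue^{-1/u^2}$. For the last result, let
\[
\zeta_\omega=\min\{u>0:2N(u)=\omega u^2\}.
\]
Berestycki and Lions \cite{BL} showed that, for locally Lipschitz $n$, the equation $-u''+\omega u=n(u)$ has a positive decaying solution exactly when
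\begin{equation}\label{eq:BL}
\zeta_\omega\text{ exists}\qquad\text{and}\qquad n(\zeta_\omega)>\omega\zeta_\omega.
\end{equation}

\begin{theorem}[Bell-shaped kernels]\label{thm:bell}
Suppose that $K$ is strictly decreasing on $(0,\infty)$, and that $N(u)>0$ for some arbitrarily small $u>0$. For every $\delta>0$ there is $\omega_0>0$ with the following property. Whenever $\omega\in(0,\omega_0)$ satisfies \eqref{eq:BL}, there is an even, positive solitary wave of speed $1+\omega$ which is strictly decreasing on $(0,\infty)$ and has $\|u\|_\infty\le\delta$.
\end{theorem}

Whitham's kernel is strictly decreasing on $(0,\infty)$ by \cite{EW}. In Theorem~\ref{thm:bell}, a small $\omega$ can violate \eqref{eq:BL} only if it is a critical value of the $C^1$ function $2N(u)/u^2$ on $(0,\infty)$. Such values form a null set.

Section~\ref{sec:add} shows that these results are sharp in the following respects.
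\begin{enumerate}
\item Without continuity of $n$, Theorem~\ref{thm:speed} fails for every kernel.
\item For $K=\frac12e^{-|x|}$ and $n\in C^1$, condition \eqref{eq:BL} is necessary. If $n$ is also odd, so is the hypothesis of Theorem~\ref{thm:super}.
\item For $m(\xi)=(1+\xi^4)^{-1}$, condition \eqref{eq:BL} does not guarantee a small solitary wave of any shape, even when $n\in C^\infty$.
\end{enumerate}
We do not know whether the additional alternative in Theorem~\ref{thm:mass} can be omitted. Without it, Theorem~\ref{thm:speed} gives only a wave whose mass is comparable to $\mu$.

\subsection{Outline of the method}

Write \eqref{eq:tw} as $f(u)=Lu$, where $f(u)=\nu u-n(u)$. For continuous $n$ the function $f$ may be nowhere monotone, and then weak limits of approximate solutions need not be solutions. Convexifying the primitive of $f$, as in Maxwell's equal-area rule, restores weak closedness but changes the equation. The two equations can differ on level sets of $Lu$, and for a general kernel we cannot exclude that these have positive measure.

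In Section~\ref{sec:mono} we embed the equal-area rule in a family of weighted rules, which give nondecreasing functions $f_t$. At a fixed level, only countably many $t$ introduce false solutions. We then let $t=\tau(x)$ depend on position. Since $L$ is locally compact, $\tau$ can be chosen so rough that \emph{every} solution of $f_{\tau(x)}(u)=Lu$ solves $f(u)=Lu$. The new equation is still variational. The use of Baire category to undo a convexification goes back to Cellina \cite{Cel}. For a different, nonvariational approach to implicit integral equations on an interval, see \cite{AC}.

Section~\ref{sec:speed} proves Theorems~\ref{thm:speed} and~\ref{thm:super} by a mountain-pass argument confined to a ball in $L^2$. As in \cite{Hil}, we cut off $n$ and split into low and high frequencies. The use of $un-2N$ for a priori bounds is familiar from asymptotically linear problems \cite{CM}. In Section~\ref{sec:mass} we minimise energy per unit mass, which makes a separate subadditivity argument unnecessary. Section~\ref{sec:bell} combines a fixed point index with an energy inequality for fronts.

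\section{Functional-analytic preliminaries}

\subsection{Spaces and estimates for $L$}

We work in real $L^2=L^2(\T_P)$, with inner product $\langle\cdot,\cdot\rangle$. For $\omega>0$ put
\[
\cD(u)=\langle u-Lu,u\rangle,\qquad [u]_\omega^2=\cD(u)+\omega\|u\|_2^2,\qquad\Lambda=\omega^{-1/(2\ell)}.
\]
Then $[\,\cdot\,]_\omega$ is an equivalent norm on $L^2$. Write $u=u_\lo+u_\hi$, where $u_\lo$ consists of the frequencies $|\xi|\le1$. Taking a Fej\'er mean of $K$, we fix a decomposition
\[
K=K_1+K_2,\qquad\|K_1\|_1\le\tfrac14,
\]
where $K_2\in L^1\cap L^\infty$ has compactly supported Fourier transform.

\begin{lemma}\label{lem:L}
There is $C_0\ge1$, depending only on $K$, such that the following hold for $\omega>0$, $P\ge\max\{1,\Lambda\}$ and $u\in L^2$.
\begin{enumerate}
\item $\|u_\hi\|_2^2+\|u-Lu\|_2^2\le C_0\cD(u)$.
\item $\|u_\lo\|_\infty^2\le C_0(\omega\Lambda)^{-1}[u]_\omega^2$.
\item If $|u|\le2|Lu|$ a.e., then $\|u\|_\infty\le4\|K_2*u\|_\infty$ and $\|u\|_\infty^2\le C_0(\omega\Lambda)^{-1}[u]_\omega^2$.
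\item For fixed $\varphi\in C_c^\infty(-\frac12,\frac12)$, we have $[\varphi(\cdot/\Lambda)]_\omega^2\lesssim\omega\Lambda$.
\item $L\colon L^2\to L^2(I)$ is compact for every bounded interval $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $m$ is continuous and vanishes at infinity, $1-m(\xi)\eqsim\min\{|\xi|^{2\ell},1\}$. This gives (i). If $w$ is $u_\lo$ or $K_2*u$, the Cauchy--Schwarz inequality on the Fourier side gives
\[
\|w\|_\infty^2\lesssim\Bigl(\frac1{P\omega}+\int_\R\frac{\dd\xi}{\omega+|\xi|^{2\ell}}\Bigr)[u]_\omega^2\lesssim\frac{[u]_\omega^2}{\omega\Lambda}.
\]
This proves (ii) and reduces (iii) to its first inequality. Let $M=4\|K_2*u\|_\infty$ and $z=(|u|-M)_+$. Then
\[
|u|\le2|K_1|*(z+M)+\tfrac12M\le2|K_1|*z+M.
\]
Hence $\|z\|_2\le\frac12\|z\|_2$, so $z=0$. For (iv), use $\omega+1-m(\xi)\lesssim\omega(1+|\Lambda\xi|^{2j})$ with an integer $j\ge\ell$. Finally, Fej\'er means approximate $L$ in norm by operators that map $L^2$ to $H^1$, which proves (v).
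\end{proof}

\subsection{Cut-off for $n$}\label{sec:cut}

Fix $\kappa=1/(9C_0)$. We call a function $n$ satisfying \ref{A2} \emph{tame} if $|n(u)|\le\kappa|u|$ for all $u\in\R$. In each existence proof we make $n$ tame by changing it away from the origin, and afterwards check that the wave does not reach the changed part.

For tame $n$ and $\nu\ge1$, every $L^2$ solution of \eqref{eq:tw} satisfies $|u|\le2|Lu|$, so Lemma~\ref{lem:L}(iii) applies. If $P=\infty$, then $Lu$ is uniformly continuous and square integrable. Thus $u$ tends to zero at infinity, after modification on a null set.

Under \ref{A3} we may suppose that $\gamma_+>0$, replacing $u$ by $-u$ if necessary. We put
\[
p=2+q,\qquad a=\omega^{1/q},
\]
and continue $n$ by constants outside $[-Aa,Aa]$, where $A\ge1$ will be chosen independently of $\omega$. For $\omega$ small, depending on $A$, the new function is tame and
\begin{equation}\label{eq:cut}
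|n(u)|\lesssim\min\{|u|^q,A^q\omega\}\,|u|.
\end{equation}
Whenever this cut-off is used, implicit constants are independent of $A$, $\omega$ and $P$. Constants $C_A$ may depend on $A$, and $o(1)$ refers to $\omega\to0$ with $A$ fixed, uniformly in all other variables.

\section{An exact monotone replacement of the nonlinearity}\label{sec:mono}

Let $n$ be tame, $\nu=1+\omega$, $f(u)=\nu u-n(u)$ and $\Phi(u)=\int_0^uf$.

\begin{lemma}\label{lem:ft}
There is a continuous function $(t,u)\mapsto f_t(u)$ on $[-\frac12,\frac12]\times\R$, nondecreasing in $u$, with the following properties. Put $n_t(u)=\nu u-f_t(u)$ and $N_t(u)=\int_0^un_t$.
\begin{enumerate}
\item The level set of $f_t$ through $u$ is an interval $[u_-,u_+]$ with $f(u_\pm)=f_t(u)$. Its endpoints have the sign of $u$, and $\frac12|u|\le|u_\pm|\le2|u|$. Moreover,
\[
n(u_-)\le n_t(u)\le n(u_+),\qquad u_+-u_-\le n(u_+)-n(u_-),\qquad|n_t(u)|\le\kappa|u|.
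\]
In particular, $n_t(u)=o(u)$ as $u\to0$, uniformly in $t$.
\item $\Phi_0(u)=\int_0^uf_0$ is the convex envelope of $\Phi$. It equals $\Phi$ at the endpoints of each level set of $f_0$.
\item For each $j\ge1$ the set
\[
Z_j=\{(t,v):f_t(u)=v\text{ and }|f(u)-v|\ge1/j\text{ for some }u\}
\]
is closed, and $\{t:(t,v)\in Z_j\}$ is countable for every $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
W(u;t,v)=\int_0^u\bigl(f(s)-v+t|f(s)-v|\bigr)\dd s.
\]
This function is coercive in $u$. Let $S(t,v)$ be its compact set of minimisers, and $I(t,v)$ the convex hull of that set. The graph of $S$ is closed, and $f=v$ on $S(t,v)$. By tameness, all solutions of $f(s)=v$ lie between $v/(\nu+\kappa)$ and $v/(\nu-\kappa)$.

If $v<v'$, then $W(\cdot\,;t,v)-W(\cdot\,;t,v')$ is strictly increasing. Hence $s\le s'$ for $s\in S(t,v)$ and $s'\in S(t,v')$. Since $f(s)\ne f(s')$, the interval $I(t,v)$ lies strictly to the left of $I(t,v')$.

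These intervals cover $\R$. Indeed, given $u$, let $v=\sup\{v':\min S(t,v')\le u\}$. Approaching $v$ from below and from above, we obtain points of $S(t,v)$ in $(-\infty,u]$ and in $[u,\infty)$. We can therefore define a nondecreasing function by
\[
f_t(u)=v\quad\Longleftrightarrow\quad u\in I(t,v).
\]
As a function of $(t,u)$ it is locally bounded and has closed graph, so it is continuous.

The assertions about $u_\pm$ follow from the location of the solutions of $f(s)=v$ and from the identities $n_t(u)=n(u_\pm)+\nu(u-u_\pm)$. Since $\nu s\pm\kappa|s|$ increase with $s$,
\[
\nu u-\kappa|u|\le f(u_+)=f_t(u)=f(u_-)\le\nu u+\kappa|u|.
\]
This proves (i). For (ii), note that $S(0,v)$ is the contact set of $\Phi$ with its supporting line of slope $v$. Thus $f_0$ is the derivative of the convex envelope, which vanishes at $0$ because $\Phi\ge0=\Phi(0)$.

The set $Z_j$ is closed by continuity and (i). Fix $v$ and suppose that $(t,v)\in Z_j$, with $I(t,v)=[u_-,u_+]$. The affine functions $W(u_\pm;\cdot\,,v)$ both touch the concave function $\min_uW(u;\cdot\,,v)$ from above at $t$. Their slopes differ by $\int_{u_-}^{u_+}|f-v|>0$. So either $t=\pm\frac12$, or $t$ is one of the countably many corners of this concave function.
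\end{proof}

\begin{proposition}[Exact replacement]\label{prop:exact}
Let $P\in[1,\infty]$ and $0<t_0\le\frac12$. There is a measurable $\tau\colon\T_P\to[-t_0,t_0]$, which is $1$-periodic if $P=\infty$, such that for every $u\in L^2$,
\[
f_{\tau(x)}(u(x))=Lu(x)\ \text{ a.e.}\qquad\Longrightarrow\qquad f(u)=Lu\ \text{ a.e.}
\]
\end{proposition}

\begin{proof}
Let $\Omega=(0,P)$ if $P<\infty$, and $\Omega=(0,1)$ otherwise. The space $X=\{\tau\in L^2(\Omega):|\tau|\le t_0\}$ is complete. By Lemma~\ref{lem:L}(v), the sets $V_j=\{Lu|_\Omega:\|u\|_2\le j\}$ are compact in $L^2(\Omega)$. Put
\[
z_j(\tau,v)=\bigl|\{x\in\Omega:(\tau(x),v(x))\in Z_j\}\bigr|.
\]
As $Z_j$ is closed, Fatou's lemma along a.e.\ convergent subsequences shows that $z_j$ is upper semicontinuous. Hence
\[
O_j=\{\tau\in X:z_j(\tau,v)<1/j\text{ for all }v\in V_j\}
\]
is open.

We claim that $O_j$ is dense. Let $r>0$ and $|\tau|\le t_0-r$, and set $\tau_k(x)=\tau(x)+r(kx-\lfloor kx\rfloor)$. It suffices to show that some $\tau_k$ belongs to $O_j$. Otherwise there are $v_k\in V_j$ with $z_j(\tau_k,v_k)\ge1/j$, and $v_k\to v$ along a subsequence. For bounded, uniformly continuous $\psi$,
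\[
\int_\Omega\psi(\tau_k,v_k)\dd x\longrightarrow\int_\Omega\int_0^1\psi(\tau(x)+ry,v(x))\dd y\dd x.
\]
To see this, replace $v_k$ by $v$, approximate $\tau$ and $v$ by step functions, and average over periods. Thus the images of Lebesgue measure under $(\tau_k,v_k)$ converge weakly to the measure defined by the right-hand side. By Lemma~\ref{lem:ft}(iii) and Fubini's theorem, this measure vanishes on the closed set $Z_j$. Consequently $z_j(\tau_k,v_k)\to0$, a contradiction.

By Baire's theorem there is $\tau\in\bigcap_jO_j$, which we extend periodically. If $f_\tau(u)=Lu$, then
\[
\bigl|\{x\in\Omega:|f(u)-Lu|\ge1/j\}\bigr|<1/j\qquad\text{for all }j\ge\|u\|_2.
\]
These sets increase with $j$, so they are null. When $P=\infty$, apply the same argument to the integer translates of $u$.
\end{proof}

\section{Waves of prescribed speed}\label{sec:speed}

\subsection{A mountain pass in a ball}

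Let $n$ be tame, $\omega\in(0,1]$ and $P\ge\Lambda$. With $\tau$ from Proposition~\ref{prop:exact}, define
\[
\cJ(u)=\tfrac12[u]_\omega^2-\int N_{\tau(x)}(u)\dd x.
\]
Since $n_\tau$ is a Carath\'eodory function bounded by $\kappa|u|$, this functional is $C^1$ on $L^2$, with gradient $\cJ'(u)=f_\tau(u)-Lu$.

\begin{proposition}\label{prop:mp}
Suppose that $b,R>0$ satisfy:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item there is a path in $\{\cJ<b\}$ from $0$ to $\{\cJ<0\}$;
\item $\langle\cJ'(u),u\rangle\le-b$ whenever $R\le[u]_\omega\le3R$ and $\cJ(u)\le b$.
\end{enumerate}
Then \eqref{eq:tw} has a nonzero solution which is the weak $L^2$ limit of a sequence with
\begin{equation}\label{eq:PS}
\cJ(u_k)\le b,\qquad\cJ'(u_k)\to0,\qquad\limsup_k\,[u_k]_\omega\le3R.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\eta>0$ such that $|n_t(s)|\le\frac\omega2|s|$ for $|s|\le2\eta$ and all $t$. If $\|u_\lo\|_\infty\le\eta$, then $|u|\le2|u_\hi|$ wherever $|u|>2\eta$. Both $\int|un_\tau(u)|$ and $2\int|N_\tau(u)|$ are then at most $\frac\omega2\|u\|_2^2+4\kappa C_0\cD(u)\le\frac12[u]_\omega^2$. Thus
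\begin{equation}\label{eq:small}
\|u_\lo\|_\infty\le\eta\quad\Longrightarrow\quad\cJ(u)\ge\tfrac14[u]_\omega^2\quad\text{and}\quad\langle\cJ'(u),u\rangle\ge\tfrac12[u]_\omega^2.
\end{equation}
Let $c$ be the infimum of $\max\cJ$ over all paths from $0$ to $\{\cJ<0\}$. By (a), \eqref{eq:small} and Lemma~\ref{lem:L}(ii), we have $0<c<b$.

Suppose that such a path lies in $\{\cJ<b\}$ and meets the sphere $[u]_\omega=R$. Stop it at the first point $u$ of the sphere, and continue with $su$ for $1\le s\le3$. By (b), we have $\frac{\mathrm d}{\mathrm ds}\cJ(su)\le-b/s$ throughout. So $\cJ$ decreases along the segment, and $\cJ(3u)<b-b\log3<0$. Hence $c$ is also the infimum over paths in the ball $[u]_\omega\le3R$.

If $\|\cJ'\|$ were bounded away from zero at all points near this ball with $\cJ$ near $c$, the quantitative deformation lemma \cite[Lemma~2.3]{Wil} would push an almost optimal path below the level $c$. We therefore obtain a sequence satisfying \eqref{eq:PS} and $\cJ(u_k)\to c$.

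Since $c>0$, \eqref{eq:small} shows that, for large $k$, there is $x_k$ with $|(u_k)_\lo(x_k)|>\eta$. We may take $x_k$ bounded, using integer translations if $P=\infty$. A subsequence converges weakly to some $u$. The low-frequency parts converge locally uniformly, so $u\ne0$.

We identify the limit by Minty's argument. On a bounded interval $I$ we have $f_\tau(u_k)=Lu_k+\cJ'(u_k)\to Lu$ strongly. Monotonicity of $f_\tau$ gives
\[
\int_I(Lu-f_\tau(w))(u-w)\dd x\ge0\qquad\text{for all }w\in L^2(I).
\]
Taking $w=u+sh$ and letting $s\to0^\pm$, we get $f_\tau(u)=Lu$. Now apply Proposition~\ref{prop:exact}.
\end{proof}

\subsection{Nonlinearities with a power law}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Use the cut-off of Section~\ref{sec:cut} and take $t_0=\frac12$. By \eqref{eq:cut} and Lemma~\ref{lem:ft}(i), both $|n_t(u)|$ and $u_+-u_-$ are at most $C_A\omega|u|$. If $|u|\le Aa/2$, then $|u_\pm|\le Aa$, and \ref{A3} gives $|n(u_\pm)-n_q(u)|\le o(1)\omega|u|$. Since $n_t(u)$ lies between $n(u_-)$ and $n(u_+)$,
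\begin{equation}\label{eq:ntq}
|n_t(u)-n_q(u)|\le o(1)\,\omega|u|\qquad\text{for }|u|\le Aa/2.
\end{equation}

Put $e=\omega\Lambda a^2=\Lambda a^p$, and fix a nonzero $\varphi\ge0$ in $C_c^\infty(-\frac12,\frac12)$. By \eqref{eq:ntq} and Lemma~\ref{lem:L}(iv), there are $C_1,c_1>0$, independent of $A$, such that for small $\omega$,
\[
\cJ\bigl(sa\varphi(\cdot/\Lambda)\bigr)\le(C_1s^2-c_1s^p)e\qquad\text{if }0\le s\|\varphi\|_\infty\le A/2.
\]
Fix $s_0>0$ with $C_1s_0^2<c_1s_0^p$, and set $b=C_1s_0^2e$ and $R^2=4(p+1)b/q$. We can now fix $A$, independently of $\omega$, such that
\begin{equation}\label{eq:A}
A\ge2s_0\|\varphi\|_\infty\qquad\text{and}\qquad3R\sqrt{C_0/(\omega\Lambda)}\le Aa/4.
\end{equation}
Then (a) holds.

If $[u]_\omega\le3R$, then $\|u_\lo\|_\infty\le Aa/4$, so $|u|\le2|u_\hi|$ wherever $|u|>Aa/2$. By \eqref{eq:ntq} and homogeneity of $n_q$,
\[
\int|un_\tau(u)-pN_\tau(u)|\dd x\le o(1)\omega\|u\|_2^2+C_A\omega\|u_\hi\|_2^2\le o(1)[u]_\omega^2.
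\]
For small $\omega$ it follows that
\[
\langle\cJ'(u),u\rangle=p\cJ(u)-\tfrac q2[u]_\omega^2-\int\bigl(un_\tau(u)-pN_\tau(u)\bigr)\dd x\le p\cJ(u)-\tfrac q4[u]_\omega^2,
\]
and this gives (b).

Proposition~\ref{prop:mp} yields a nonzero solution with $[u]_\omega\le3R$. By Lemma~\ref{lem:L}(iii) and \eqref{eq:A}, we have $\|u\|_\infty\le Aa/4$, so $u$ solves the original equation. Testing the equation with $u$ gives
\begin{equation}\label{eq:test}
\omega\|u\|_2^2\le[u]_\omega^2=\int un(u)\dd x\lesssim\|u\|_\infty^q\|u\|_2^2.
\end{equation}
As $A$ is now fixed, we get $\|u\|_\infty\eqsim a$ and $[u]_\omega^2\eqsim\omega\|u\|_2^2$. Lemma~\ref{lem:L}(iii) also gives $[u]_\omega^2\gtrsim e$, whence $\|u\|_2^2\eqsim\Lambda a^2$. These are the stated estimates. A constant function of this height would have $\|u\|_2^2\eqsim Pa^2$, which is impossible when $P/\Lambda$ is large.
\end{proof}

\subsection{Nonlinearities without a power law}

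\begin{proof}[Proof of Theorem~\ref{thm:super}]
Let $P=\infty$ and $G(u)=un(u)-2N(u)$. Decrease $\delta$ so that $G(u)>0$ and $|n(u)|\le\kappa|u|$ for $0<|u|\le\delta$. Redefine $n(u)=n(\pm\delta)|u|/\delta$ for $\pm u>\delta$. Then $n$ is tame and $G$ is constant on each of these half-lines, so
\[
g(\eta)=\inf_{|u|\ge\eta/2}G(u)>0\qquad\text{for all }\eta>0.
\]
Since $(N/u^2)'=G/u^3$, we have $N>0$ away from $0$.

Put $G_t=un_t-2N_t$. By Lemma~\ref{lem:ft}(ii), $N_0\ge N$, and $G_0=2\Phi_0-uf_0$ is affine on each level set of $f_0$ and equals $G$ at its endpoints. Therefore
\begin{equation}\label{eq:G0}
G_0\ge0,\qquad G_0(u)\ge g(\eta)\quad\text{for }|u|\ge\eta.
\end{equation}
Fix $\eta,b>0$, independently of $\omega$, by
\[
\bigl(\|K_2\|_1+6\|K_2\|_2\|K\|_1\bigr)\eta=\frac\delta4,\qquad\frac{4b}{g(\eta)}=\min\Bigl\{1,\frac1{12\|K_2\|_\infty}\Bigr\}.
\]
If $\int G_0(u)\le4b$, then $E=\{|u|>\eta\}$ has measure at most $4b/g(\eta)$. Splitting $u$ into its parts on and off $E$, and using $K=K_1+K_2$ for the first part, we obtain
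\begin{equation}\label{eq:E}
\|Lu\|_{L^2(E)}\le\tfrac13\|u\|_{L^2(E)}+\|K\|_1\eta.
\end{equation}

Let $\cJ_0$ denote the functional with $\tau\equiv0$. For a fixed nonzero test function $\varphi$, let $w=\varphi(\cdot/r)$. Lemma~\ref{lem:L}(iv) gives $[w]_\omega^2\lesssim r^{1-2\ell}$ for $\omega\le r^{-2\ell}$, while $\int N_0(w)\ge r\int N(\varphi)$. Fix $r$ large and put $\omega_0=r^{-2\ell}$. For every $\omega<\omega_0$ we then have $\cJ_0(sw)<b$ for $0\le s\le1$, and $\cJ_0(w)<0$. From now on $\omega$ is fixed.

We claim that there is $R>0$ such that
\begin{equation}\label{eq:R}
\cJ_0(u)\le2b\quad\text{and}\quad\int G_0(u)\dd x\le4b\qquad\Longrightarrow\qquad[u]_\omega<R.
\end{equation}
Indeed, \eqref{eq:E} and Lemma~\ref{lem:L}(i) give $\|u\|_{L^2(E)}^2\le\frac92(C_0\cD(u)+\|K\|_1^2\eta^2)$. Choose $\eta'>0$ with $2N_0(s)\le\frac\omega2s^2$ for $|s|\le\eta'$. By \eqref{eq:G0},
\[
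[u]_\omega^2\le4b+\frac\omega2\|u\|_2^2+\frac{4b\kappa\eta^2}{g(\eta')}+\kappa\|u\|_{L^2(E)}^2\le\frac12[u]_\omega^2+C_\omega,
\]
which proves the claim.

Next, $\sup_{u\ne0}|n_t(u)-n_0(u)|/|u|\to0$ as $t\to0$. Near $u=0$ this follows from Lemma~\ref{lem:ft}(i). For $|u|\ge2\delta$ we have $n_t=n$, because $f$ is injective on $\{|u|\ge\delta\}$. On the remaining compact set we use continuity.

We can thus choose $t_0$ so small that the segment from $0$ to $w$ satisfies (a), and that $|\cJ-\cJ_0|$ and $\int|G_\tau-G_0|(u)$ are at most $b$ on the ball $[u]_\omega\le4R$. Since
\[
\int G_\tau(u)\dd x=2\cJ(u)-\langle\cJ'(u),u\rangle,
\]
a failure of (b) would contradict \eqref{eq:R}. So Proposition~\ref{prop:mp} gives a nonzero solution $u$.

It remains to bound its height. For large $k$, the sequence in \eqref{eq:PS} has $\int G_0(u_k)\le4b$. Also $|u_k|\le2|Lu_k|+2|\cJ'(u_k)|$. With $E_k=\{|u_k|>\eta\}$, estimate \eqref{eq:E} therefore gives $\|u_k\|_{L^2(E_k)}\le6\|K\|_1\eta+o(1)$ as $k\to\infty$. Hence
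\[
\|K_2*u_k\|_\infty\le\|K_2\|_1\eta+\|K_2\|_2\|u_k\|_{L^2(E_k)}\le\tfrac14\delta+o(1).
\]
Since $K_2*u_k\to K_2*u$ pointwise, Lemma~\ref{lem:L}(iii) gives $\|u\|_\infty\le\delta$.
\end{proof}

\section{Waves of prescribed mass}\label{sec:mass}

The replacement in Section~\ref{sec:mono} depends on the speed, which is now unknown. We use two facts about Young measures instead; see \cite{Bal}.

First, if $u_k\rightharpoonup\bar u$ in $L^2$, then along a subsequence there is a measurable family of probability measures $\pi_x$ on $\R$, with barycentres $\bar u(x)$, such that
\[
\int_I\!\int\psi\dd\pi_x\dd x\le\liminf_k\int_I\psi(u_k)\dd x
\]
for all intervals $I$ and all continuous $\psi\ge0$. Second, Lyapunov's theorem for Young measures states that, if $h(x,s)$ is measurable with values in $\R^d$ and $\iint|h|\dd\pi_x\dd x<\infty$, then there is a measurable $w$ for which $h(\cdot,w)$ is integrable and $\int h(x,w(x))\dd x=\iint h\dd\pi_x\dd x$.

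\begin{proof}[Proof of Theorem~\ref{thm:mass}]
Put $\omega=\mu^{q\alpha}$, so that $\mu=\Lambda a^2$. In this proof $\omega$ is only a scale, and the speed will differ from $1+\omega$. Use the cut-off of Section~\ref{sec:cut}, and define
\[
\cQ(u)=\tfrac12\|u\|_2^2,\qquad\cE(u)=\tfrac12\cD(u)-\int N(u)\dd x,\qquad\lambda=-\inf_{0<\cQ(u)\le\mu}\frac{\cE(u)}{\cQ(u)}.
\]

\emph{Step 1: a priori estimates.} Where $|u|>2\|u_\lo\|_\infty$ we have $|u|\le2|u_\hi|$. Thus \eqref{eq:cut} gives
\begin{equation}\label{eq:nl}
\int\bigl(|un(u)|+|N(u)|\bigr)\dd x\lesssim\|u_\lo\|_\infty^q\cQ(u)+A^q\omega\cD(u).
\end{equation}
Suppose that $0<\cQ(u)\le\mu$ and $\cE(u)\le0$. Lemma~\ref{lem:L}(ii), with $\theta=\omega+\cD(u)/\cQ(u)$ in place of $\omega$, gives $\|u_\lo\|_\infty^q\lesssim\omega(\theta/\omega)^{q/(4\ell)}$. Since $\cD(u)\le2\int N(u)$, we get $\theta/\omega\lesssim1+(\theta/\omega)^{q/(4\ell)}$ for small $\omega$. As $q<4\ell$, it follows that $\theta\lesssim\omega$, and so
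\begin{equation}\label{eq:apriori}
\cD(u)+\int\bigl(|un(u)|+|N(u)|\bigr)\dd x\lesssim\omega\cQ(u).
\end{equation}
In particular, $\lambda\lesssim\omega$.

For the reverse bound, take $0\le\varphi\in C_c^\infty(-\frac12,\frac12)$ with $\cQ(\varphi)=1$, and let $u=a\rho^{-1/2}\varphi(\cdot/(\rho\Lambda))$, where $\rho$ is large and $P\ge\rho\Lambda$. Then
\[
\cQ(u)=\mu,\qquad\cD(u)\lesssim\rho^{-2\ell}\omega\mu,\qquad\int N(u)\dd x\gtrsim\rho^{-q/2}\omega\mu.
\]
Fixing $\rho$ large enough, we conclude that $\lambda\eqsim\omega$.

\emph{Step 2: existence of a minimiser.} Let $u_k$ be a minimising sequence. By \eqref{eq:nl} and \eqref{eq:apriori}, $\|(u_k)_\lo\|_\infty^q\gtrsim\omega$ for large $k$. After translations and passage to a subsequence, $u_k\rightharpoonup\bar u\ne0$, with Young measure $\pi_x$. Put $\Psi(s)=\frac12(1+\lambda)s^2-N(s)\ge0$ and
\[
\mathcal F(u)=\cE(u)+\lambda\cQ(u)=\int\Psi(u)\dd x-\tfrac12\langle u,Lu\rangle.
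\]
Then $\mathcal F\ge0$ on $\{\cQ\le\mu\}$, and $\mathcal F(u_k)\to0$. For a bounded interval $I\subset\T_P$, let $r_k=u_k1_{\T_P\setminus I}$. We have
\[
\int_I\Psi(u_k)\dd x-\frac12\int_Iu_kL(u_k+r_k)\dd x=\mathcal F(u_k)-\mathcal F(r_k)\le\mathcal F(u_k).
\]
By Lemma~\ref{lem:L}(v), the second integral converges to the corresponding integral for $\bar u$. Letting $k\to\infty$ and then $I\uparrow\T_P$, we obtain
\begin{equation}\label{eq:young}
\iint\Psi\dd\pi_x\dd x\le\tfrac12\langle\bar u,L\bar u\rangle,\qquad0<\iint s^2\dd\pi_x\dd x\le2\mu.
\end{equation}

If $u-n(u)$ is nondecreasing near $0$, then $\Psi$ is convex after the cut-off. We take $w=\bar u$ and use Jensen's inequality. If $m\ge0$, we take $w$ from Lyapunov's theorem with $h(x,s)=(\Psi(s),s^2,sL\bar u(x))$. Positivity of $L$ then gives
\[
\langle w,Lw\rangle\ge2\langle w,L\bar u\rangle-\langle\bar u,L\bar u\rangle=\langle\bar u,L\bar u\rangle.
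\]
In both cases \eqref{eq:young} yields $0<\cQ(w)\le\mu$ and $\mathcal F(w)\le0$. So $\mathcal F(w)=0$, and $w$ minimises $\mathcal F$ on $\{\cQ\le\mu\}$.

\emph{Step 3: conclusion.} By the multiplier rule, $w$ solves \eqref{eq:tw} for the cut-off nonlinearity with $\nu\ge1+\lambda$, and equality holds if $\cQ(w)<\mu$. Lemma~\ref{lem:L}(iii) and \eqref{eq:apriori} give $\|w\|_\infty\lesssim a$, with a constant independent of $A$. We fix $A$ larger than this constant, so that $w$ solves the original equation.

If $\cQ(w)<\mu$, then $\mathcal F'(w)=0$, and \ref{A3} gives
\[
0=p\mathcal F(w)-\langle\mathcal F'(w),w\rangle=\tfrac q2[w]_\lambda^2+\int\bigl(wn(w)-pN(w)\bigr)\dd x\ge\bigl(\tfrac q2\lambda-o(1)\omega\bigr)\|w\|_2^2.
\]
This is impossible for small $\omega$, so $\cQ(w)=\mu$. Finally, as in \eqref{eq:test},
\[
\omega\lesssim\lambda\le\nu-1\lesssim\|w\|_\infty^q\lesssim\omega.
\]
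Since $\|w\|_2^2=2\Lambda a^2$, the solution is nonconstant when $P/\Lambda$ is large.
\end{proof}

\section{Arbitrary nonlinearities for bell-shaped kernels}\label{sec:bell}

In this section $P=\infty$ and the hypotheses of Theorem~\ref{thm:bell} hold. In particular, $K>0$ and $\int K=1$. We call a nonnegative function \emph{bell-shaped} if it is even and nonincreasing on $[0,\infty)$. For $r>0$ and a.e.\ $x>0$,
\[
(L1_{[-r,r]})'(x)=K(x+r)-K(x-r)<0.
\]
By superposition, $L$ preserves bounded bell-shaped functions, and $Lu$ is strictly decreasing on $(0,\infty)$ unless $u$ is a.e.\ constant.

Decrease $\delta$ so that $|n(u)|\le\kappa u$ on $[0,\delta]$. If $n$ has a zero in $(0,\delta]$, call one such zero $B$. Otherwise $n>0$ on $(0,\delta]$. We then put $B=2\delta$ and redefine $n$ on $[\delta,B]$ to be affine with $n(B)=0$. In both cases we set $n=0$ outside $[0,B]$, which makes $n$ tame.

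Since $\zeta_\omega\to0$ as $\omega\to0$, we may assume that $\zeta_\omega<\min\{B,\delta\}$. Fix such an $\omega$ satisfying \eqref{eq:BL}, and put
\[
F(u)=\Phi(u)-\tfrac12u^2=\tfrac12\omega u^2-N(u),\qquad F_0(u)=\Phi_0(u)-\tfrac12u^2.
\]
By Lemma~\ref{lem:ft}(i), $f_0(u)>u$ for $u=B$ and for all small $u>0$.

\begin{lemma}\label{lem:sub}
There is $\beta\in(0,B)$ with the following properties.
\begin{enumerate}
\item No $s\in(0,\beta]$ satisfies both $F_0(s)\le0$ and $f_0(s)=s$.
\item There are $\eps,r>0$ and a nonzero function $0\le\underline u\le\beta1_{[-r,r]}$ such that $f_0(\underline u)+\eps\le L\underline u$ a.e.\ on $\{\underline u>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $F_0\le F$, and $F_0(u)>0$ for small $u>0$, the function $F_0$ has a first positive zero $\zeta\le\zeta_\omega$. If $\zeta$ is an endpoint of a level set of $f_0$, then $F(\zeta)=0$. In that case $\zeta=\zeta_\omega$ and $F_0'(\zeta)=F'(\zeta_\omega)<0$. Otherwise $F_0''=-1$ near $\zeta$, and positivity to the left of $\zeta$ again forces $F_0'(\zeta)<0$. Choose $\beta\in(\zeta,B)$ with $F_0'<0$ on $[\zeta,\beta]$. Then (i) holds, and $F_0(\beta)+\eps\beta<0$ for some $\eps>0$.

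Now minimise
\[
\tfrac12\cD(u)+\int\bigl(F_0(u)+\eps u\bigr)\dd x=\int\bigl(\Phi_0(u)+\eps u\bigr)\dd x-\tfrac12\langle u,Lu\rangle
\]
over $0\le u\le\beta1_{[-r,r]}$. A minimiser $\underline u$ exists by convexity of $\Phi_0$ and Lemma~\ref{lem:L}(v). Since $\cD(1_{[-r,r]})\lesssim\int(1-m)\xi^{-2}\dd\xi<\infty$ uniformly in $r$, the minimum is negative for large $r$. So $\underline u\ne0$, and downward variations give (ii).
\end{proof}

\begin{lemma}\label{lem:decay}
There is a bell-shaped $u\le B$, not a.e.\ zero, with $f_0(u)=Lu$ and $u(\infty)=0$.
\end{lemma}

\begin{proof}
Choose $\eta\in(0,\eps/2)$ with $f_0(s)>s$ on $(0,\eta]$. For $j\ge\max\{r,2\beta/\eps\}$, let $g_j$ be the continuous inverse of $s\mapsto f_0(s)+s/j$. Let $X$ be the set of continuous bell-shaped functions $[-j,j]\to[0,B]$. Then $\mathcal Tv=L(1_{[-j,j]}g_j(v))$ defines a compact continuous map of $X$ into itself. The sets
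\[
X_1=\{v\in X:v\le\eta\},\qquad X_2=\{v\in X:v\ge L\underline u-\eps/2\text{ on }[-r,r]\}
\]
are nonempty, closed, convex and disjoint. On $X_1$ we have $\mathcal Tv\le g_j(\eta)<\eta$. On $X_2$ we have $g_j(v)\ge\underline u$, and hence $\mathcal Tv\ge L\underline u$.

So $\mathcal T$ maps each $X_i$ into its interior relative to $X$. Its fixed point index is $1$ on each of these interiors and also on $X$. There is therefore a fixed point outside $X_1\cup X_2$; this is Amann's three-solution argument \cite[Section~14]{Ama}. We obtain bell-shaped functions $u_j\le B1_{[-j,j]}$ with
\[
f_0(u_j)+u_j/j=Lu_j\ \text{ on }[-j,j],\qquad Lu_j(0)>\eta,\qquad Lu_j(r)\le\beta.
\]
By Helly's theorem, a subsequence converges pointwise to a bell-shaped $u$ with $f_0(u)=Lu$ and $Lu(0)\ge\eta$.

Suppose that $u(\infty)>0$. Fix $0<\eta'<\min\{\eta,u(\infty)\}$, and choose $x_j>0$ with $Lu_j(x_j)=\eta'$. Then $x_j\to\infty$, and a subsequence of $u_j(\cdot+x_j)$ converges pointwise to a nonincreasing $U\ge0$. It satisfies
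\[
LU(0)=\eta',\qquad LU\le\beta,\qquad f_0(U)\le LU,
\]
with equality in the last relation wherever $U>0$. Letting $x\to\pm\infty$, we find that $U(\infty)=0$ and that $s=U(-\infty)\in[\eta',\beta]$ satisfies $f_0(s)=s$.

For $h>0$, convexity gives
\[
\Phi_0(U(x))-\Phi_0(U(x+h))\le LU(x)\bigl(U(x)-U(x+h)\bigr).
\]
Integrate over $\R$, divide by $h$ and let $h\to0$. With the measure $\rho=-\mathrm dU$ and the tail $T(x)=\int_x^\infty K$, this yields
\[
\Phi_0(s)\le\int LU\dd\rho=\iint T(x-y)\dd\rho(x)\dd\rho(y)=\tfrac12s^2,
\]
because $T(x)+T(-x)=1$. So $F_0(s)\le0$, contrary to Lemma~\ref{lem:sub}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bell}]
Take $u$ from Lemma~\ref{lem:decay}. Then $Lu$ is positive and strictly decreasing on $(0,\infty)$, and hence so is $u$. Only countably many level sets of $f_0$ contain more than one point. Thus $f(u)=f_0(u)=Lu$ outside a countable set.

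Since $u(\infty)=0$, we have $(1+\frac\omega2)u\le Lu+h$ for some bounded, compactly supported $h\ge0$. Iteration gives
\[
u\le\sum_{k\ge0}(1+\tfrac\omega2)^{-k-1}L^kh\in L^1.
\]
So $u$ is a solitary wave for the modified nonlinearity. If $B\le\delta$, we are done.

Let $B=2\delta$, so that $n\ge0$, and suppose that $\|u\|_\infty>\delta$. For $\omega\le\frac12$ we have $u/2\le Lu\le2u$, so $Lu$ takes the value $\delta/2$. Moreover, $|Lu(x+y)-Lu(x)|\le B\|K(\cdot+y)-K\|_1$. Hence $\delta/8\le u\le3\delta/2$ on an interval $I$ whose length does not depend on $\omega$. On $I$ we have $n(u)/u\ge c>0$, with $c$ independent of $\omega$.

For any test function $\psi$,
\[
2\psi(x)\psi(y)\le\psi(x)^2\frac{u(y)}{u(x)}+\psi(y)^2\frac{u(x)}{u(y)}.
\]
Integrating against $K(x-y)$ gives Picone's inequality $\langle\psi,L\psi\rangle\le\int\psi^2Lu/u$, that is,
\[
\int\frac{n(u)}u\psi^2\dd x\le[\psi]_\omega^2.
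\]
Let $\psi$ be a translate of $\varphi(\cdot/\Lambda)$ that equals $1$ on $I$, where $\varphi$ is fixed and equals $1$ near $0$. Lemma~\ref{lem:L}(iv) gives $c|I|\lesssim\omega^{1-1/(2\ell)}$, which is false for small $\omega$. Hence $\|u\|_\infty\le\delta$.
\end{proof}

\section{Additional features}\label{sec:add}

We first show that regularity of $n$, when present, is inherited by every small wave.

\begin{proposition}[Regularity]\label{prop:reg}
Let $u$ be a wave with speed $\nu\in[1,2]$ and $\|u\|_\infty\le\delta$, and suppose that $n$ has Lipschitz constant at most $\frac12$ on $[-\delta,\delta]$. Then $\|u\|_{H^s}\eqsim\|u\|_2$ for $0\le s\le1$, uniformly in $\nu$ and $P$. If also $n\in C^\varsigma$ near $0$ with $\varsigma>1$, if $|m(\xi)|\lesssim(1+|\xi|)^\sigma$ with $\sigma<0$, and if $\delta$ is small, then the same holds for $0\le s<\varsigma$.
\end{proposition}

\begin{proof}
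The difference $w=u(\cdot+h)-u$ satisfies $|w|\le2|Lw|$. Hence $\|w\|_2\le4\|K_2*w\|_2\lesssim|h|\|u\|_2$, which proves the first claim.

For the second, we may assume that $\varsigma\notin\Z$. The local inverse $g$ of $\nu u-n(u)$ is $C^\varsigma$, uniformly in $\nu$, and $g(0)=0$. We use the composition estimate $\|g(v)\|_{H^s}\lesssim\|v\|_{H^s}$, valid for $0\le s<\varsigma$ and small $\|v\|_\infty$. It follows from \cite[Theorem~5.3.4/1]{RS}, applied to $g$ minus its Taylor polynomial, and the algebra property of $H^s\cap L^\infty$. Localisation makes it uniform in $P$, as in \cite{Hil}. Since $u=g(Lu)$, we get $\|u\|_{H^s}\lesssim\|u\|_{H^{\max\{s+\sigma,0\}}}$ whenever the right-hand side is finite. Finitely many iterations finish the proof.
\end{proof}

\begin{remark}
No such result holds for continuous $n$. For $n(u)=u^2+u^3\sin(u^{-3})$, the function $f$ is not injective on any interval $(0,\eps)$. For the waves in Theorem~\ref{thm:bell}, both $u$ and $Lu$ are strictly decreasing on $(0,\infty)$, so $u$ must have infinitely many jumps.
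\end{remark}

We finish with the three sharpness statements from the introduction.

\begin{proposition}[Continuity is needed]
There is a discontinuous $n(u)=u^2+O(|u|^3)$ such that, for every $K\in L^1$ and $\nu\ge1$, there is no solitary wave with $\|u\|_\infty\le\frac12$.
\end{proposition}

\begin{proof}
Let $n(u)=u^2-r(u)$, where $r$ is odd and $r(u)=8^{-j}$ for $2^{-j}\le u<2^{1-j}$, $j\in\Z$. Then $f(u)=\nu u-n(u)$ is strictly increasing on $[-\frac12,\frac12]$, and its range has open gaps accumulating at $0$ from both sides. For a solitary wave, $Lu$ would be continuous, not identically zero, and tend to $0$ at infinity. It would therefore take values in a gap on a nonempty open set, contradicting $f(u)=Lu$.
\end{proof}

\begin{proposition}[Necessity]
Let $K=\frac12e^{-|x|}$, and let $n\in C^1$ satisfy $|n'|\le\frac12$ on $[-\delta,\delta]$. If a solitary wave of speed $1+\omega>1$ has $\|u\|_\infty\le\delta$ and takes positive values, then \eqref{eq:BL} holds. If $n$ is odd and the conclusion of Theorem~\ref{thm:super} holds, then $un(u)>2N(u)$ for all small $u\ne0$.
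\end{proposition}

\begin{proof}
Let $F(u)=\frac12\omega u^2-N(u)$. The function $v=Lu=f(u)$ solves $v''=v-f^{-1}(v)=F'(u)$, and integration gives
\[
(v')^2=2F(u)+F'(u)^2.
\]
At the maximum of $u$ we have $F(u)\le0$, so $\zeta_\omega$ exists and is a value of $u$. If $F'(\zeta_\omega)=0$, then $v'=v''=0$ at the corresponding point, and $v$ is constant by uniqueness. Hence $F'(\zeta_\omega)<0$, which is \eqref{eq:BL}.

For the second claim, let $h=2N/u^2$. By oddness and the first part, $h'(\zeta_\omega)>0$ for all $\omega$ in some interval $(0,\omega_1]$, and $\zeta_\omega\to0$ as $\omega\to0$. If $h'$ had a first zero $s$ in $(\zeta_\omega,\zeta_{\omega_1}]$, then $s=\zeta_{h(s)}$ with $h(s)\le\omega_1$, a contradiction. So $h'=2(un-2N)/u^3$ is positive on $(0,\zeta_{\omega_1}]$.
\end{proof}

\begin{theorem}[Nonexistence for a sign-changing kernel]
Let $m(\xi)=(1+\xi^4)^{-1}$. There are a smooth $n$ satisfying \ref{A2}, with $N(u)>0$ for some arbitrarily small $u>0$, and numbers $\omega_j\downarrow0$, such that there is no solitary wave with $\|u\|_\infty\le1$ and $\nu-1\in\bigcup_j[\omega_j/2,\omega_j]$.
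\end{theorem}

Recall that \eqref{eq:BL} holds for almost every small $\omega$ for such an $n$.

\begin{proof}
Take a smooth $\psi$ that vanishes outside $(1,3)$, is negative on $(1,2)$ and positive on $(2,3)$, and has $\int\psi>0$. Set
\[
n(u)=\sum_{j\ge1}\eps_j\psi(4^ju),\qquad0<\eps_j\le c\,4^{-j^2},
\]
with $c$ so small that $|n'|\le\frac12$. Then $n$ is smooth and $N(3\cdot4^{-j})>0$ for all $j$. We choose the $\eps_j$ inductively.

Suppose that $\eps_1,\dots,\eps_j$ are fixed, and let $d=\frac32\cdot4^{-j}$. We claim that there is $\omega_j>0$ such that, whenever $0<\omega\le\omega_j$ and $\eps_i\le\omega_j$ for all $i>j$, every solitary wave of speed $1+\omega$ with $\|u\|_\infty\le1$ satisfies $u<d$.

Otherwise there are waves $u_k$ that reach the value $d$, with speeds tending to $1$ and nonlinearities tending uniformly to $n_*(u)=\sum_{i\le j}\eps_i\psi(4^iu)$. These waves are continuous and decay at infinity. After translation, $u_k\le u_k(0)=d$ on $(-\infty,0]$. The functions $v_k=Lu_k$ satisfy $v_k''''=u_k-v_k$, so they are bounded in $C^4(\R)$. Passing to a locally uniform limit, we obtain $u$ and $v$, with $v$ bounded in $C^4(\R)$, such that
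\[
v=u-n_*(u),\qquad v''''=n_*(u).
\]
On $(-\infty,0]$ we have $v\le v(0)$ and $v''''\le0$, and $v''''(0)<0$. A bounded concave function on this half-line is nonincreasing. Thus $v''$ is nonincreasing there, and its limit at $-\infty$ is zero because $v$ is bounded. So $v$ is also concave, and hence nonincreasing. Together with $v\le v(0)$, this makes $v$ constant on $(-\infty,0]$, contradicting $v''''(0)<0$. The claim follows.

We may take $\omega_j<\omega_{j-1}/2$ if $j>1$. Require all later $\eps_i$ to be at most $\omega_j$, and so small that $un(u)\le\frac14\omega_ju^2$ for $u\le d$. A solitary wave with $\|u\|_\infty\le1$ and $\omega\in[\omega_j/2,\omega_j]$ would then satisfy
\[
\tfrac12\omega_j\|u\|_2^2\le[u]_\omega^2=\int un(u)\dd x\le\tfrac14\omega_j\|u\|_2^2,
\]
which is impossible.
\end{proof}

\end{document}
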